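# No butterfly effect at the rate 1/N in nonlinear vector mechanics

Claude

*Autonomous unpublished manuscript*

## Abstract

The classical and quantum Lyapunov exponents of the vector mechanics with broken $O(N)$ symmetry have been reported to scale as $\sqrt[4]{\lambda T}/N$. We show that this law fails at large $N$. On the classical side, we prove that the thermally averaged maximal Lyapunov exponent is at most $\sqrt[4]{\lambda T}\,N^{-4/3}(\log N)^c$, uniformly at high temperatures. On the quantum side, we use the $1/N$ expansion to calculate the averaged out-of-time ordered correlator for $t\ll N^{5/4}$. The correlator does not grow exponentially. It is periodic, with a period proportional to $N$.

## 1. Introduction

The response of a classical trajectory to a shift of its starting point is described by the Jacobi matrix $\Phi(t)$ of the Hamiltonian flow. The strength of the butterfly effect at temperature $T=1/\beta$ is measured by the Gibbs average $\mathbb E$ of the growth rate of this matrix:

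$$\bar\kappa_{cl}=\mathbb E\lim_{t\to\infty}\frac1t\log\|\Phi(t)\|. \tag{1.1}$$

In quantum mechanics, the entries of $\Phi$ become commutators. Their growth is tracked by the out-of-time ordered correlator (OTOC) [4, 5]. For $N$ coordinates in the Gibbs state $\rho$, its averaged and regularized form is

$$C(t)=\frac1{N^2}\sum_{i,j}\operatorname{tr}\Big(\rho^{1/2}[x_i(t),x_j]^\dagger\rho^{1/2}[x_i(t),x_j]\Big). \tag{1.2}$$

A stage of growth $C\sim e^{2\kappa_qt}/N$ defines the quantum Lyapunov exponent $\kappa_q$.

To compare the two exponents in a tractable many-body system, Kolganov and Trunin [1] introduced the model

$$H=\sum_{i=1}^N\frac{p_i^2+m^2x_i^2}2+\frac\lambda{4N}\sum_{i\ne j}x_i^2x_j^2 . \tag{1.3}$$

From a ladder resummation and from simulations, they concluded that both exponents are close to $1.3\sqrt[4]{\lambda T}/N$ at high temperatures. Trunin [2, 3] later refined this picture with replica OTOCs and identified $\bar\kappa_{cl}$ with $0.7\sqrt[4]{\lambda T}/N$. As far as we know, these are the best available results for the model.

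Our main result excludes such a law with any positive coefficient.

**Theorem 1.** *For every $u>0$ there are constants $c$ and $N_0$ such that, for all $N\ge N_0$ and all $m\ge0$, $\lambda>0$, $T>0$ with $\lambda T\ge um^4$,*

$$\bar\kappa_{cl}\le\sqrt[4]{\lambda T}\;N^{-4/3}(\log N)^c. \tag{1.4}$$

We also solve the quantum problem on the time scale where exponential growth was expected. At fixed $m$, $\lambda$ and $T$, we find

$$C(t)=\frac{\sin^2(\chi t/2N)}{\omega^2\sinh^2(\beta\omega/2)}+\mathcal O\!\left(\frac{(1+t/N)^2}{\sqrt N}\right),\qquad \chi=\frac{\lambda}{3\omega^2-m^2}, \tag{1.5}$$

where $\omega$ is the thermal mass. Theorem 1 is proved rigorously. Equation (1.5) is derived in the $1/N$ expansion with the usual power counting, without operator bounds on the remainders. The two arguments are independent.

The power $4/3$ combines a slow time $t/N$ with a rate $N^{-1/3}$ in that time. The latter rate is familiar from heuristic and numerical studies of other mean-field Hamiltonians [6–9]. Our treatment of the collective field uses the Penrose criterion and a Volterra equation, as in the theory of Landau damping [10, 11]. Related stability conditions have been used to control mean-field dynamics up to small powers of $N$ [12, 13].

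In Sec. 2, we derive Eq. (1.5) and compare it with the ladder resummation. In Sec. 3, we prove Theorem 1. Sec. 4 discusses what remains open, and three appendices contain the technical estimates. We set $\hbar=k_B=1$ and $\varepsilon=N^{-1/2}$.

## 2. Quantum chaos

We write $H=H_0+V$, where $H_0$ is $O(N)$-symmetric and $V=-\frac\lambda{4N}\sum_jx_j^4$. We first diagonalize $H_0$ and then average $V$ over the fast motions.

### 2.1. Radial and angular variables

An eigenstate of $H_0$ is labeled by a radial number $n_r$ and a harmonic polynomial of degree $L$. Put $|x|=\sqrt NR$ and $N\ell=L+N/2-1$. The radial equation has the effective Planck constant $1/N$, so the standard expansion about the minimum of its potential [14] gives

$$E(n_r,L)=N\mathcal E(\ell)+\Big(n_r+\frac12\Big)\Omega(\ell)+\mathcal O\Big(\frac1N\Big),\qquad \mathcal E(\ell)=\min_R\Big(\frac{\ell^2}{2R^2}+\frac{m^2R^2}2+\frac{\lambda R^4}4\Big). \tag{2.1}$$

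With $\omega=\mathcal E'(\ell)=\ell/R^2$, differentiation yields

$$\omega^2=m^2+\frac{\lambda\ell}\omega,\qquad \Omega^2=6\omega^2-2m^2,\qquad \mathcal E''(\ell)=\chi . \tag{2.2}$$

The degeneracy of the level $L$ has the entropy $(\ell+\frac12)\log(\ell+\frac12)-(\ell-\frac12)\log(\ell-\frac12)$ per oscillator. Hence $\ell=\frac12\coth\frac{\beta\omega}2+\mathcal O(\varepsilon)$ in the Gibbs state. Thus $\omega$ is the resummed mass of [1], and $\Omega$ is the frequency of the collective radial mode (see also [15]). Note that $2<\Omega/\omega\le\sqrt6$.

Following [16], let $b_j$ act as $\partial/\partial x_j$ on harmonic polynomials with the Fock scalar product, leaving $n_r$ unchanged. If $P$ is harmonic of degree $L$, the harmonic part of $x_jP$ is $x_jP-|x|^2\partial_jP/(2N\ell)$. This gives two exact identities for the angular motion:

$$\frac{x_j}{|x|}=b_j\,(2N\ell)^{-1/2}+\text{h.c.},\qquad [b_i,b_j^\dagger]=\delta_{ij}-b_i^\dagger\,(L+N/2)^{-1}b_j . \tag{2.3}$$

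At large $N$, any fixed number of the $b_j$ therefore behave as independent thermal oscillators. The radial wave functions have width $\mathcal O(\varepsilon)$ in $R$ and move by $\mathcal O(\varepsilon^2)$ when $L$ changes by one. Hence

$$x_j=\frac{b_j+b_j^\dagger}{\sqrt{2\omega}}+\mathcal O(\varepsilon),\qquad \operatorname{tr}\big(\rho^{1/2}b_j^\dagger\rho^{1/2}b_j\big)=\frac1{2\sinh(\beta\omega/2)}+\mathcal O(\varepsilon). \tag{2.4}$$

### 2.2. Effective Hamiltonian

The collective operators of order one are the radial ladder operators and the centered sums $\varepsilon\sum_j\big(P(b_j,b_j^\dagger)-\text{mean}\big)$ with even polynomials $P$. The commutator of $b_1$ with any of them is $\mathcal O(\varepsilon)$. Up to a constant, $V$ is a power series in $\varepsilon$ that starts at first order and has coefficients polynomial in these operators.

A term that changes $L$ by $k$ and $n_r$ by $n$ has the energy denominator $k\omega+n\Omega+\mathcal O(\varepsilon)$. Here $k$ is even, and $|n|\le2$ through second order. Since $2<\Omega/\omega\le\sqrt6$, the only resonance is $k=n=0$.

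A Schrieffer–Wolff transformation [17] with a generator of order $\varepsilon$ thus removes all other terms through order $\varepsilon^2$. It changes $x_j$ only by $\mathcal O(\varepsilon^2)$. Taking the resonant part of $(b_j+b_j^\dagger)^4$, we obtain

$$H_{\rm eff}=E(n_r,L)+f(\ell)-\frac{g(\ell)}N\sum_jb_j^{\dagger2}b_j^2+\varepsilon^2V_2+\mathcal O(\varepsilon^3),\qquad g=\frac{3\lambda}{8\omega^2}. \tag{2.5}$$

Here $f$ is a smooth function of order one, and $V_2$ is a collective operator that commutes with $L$ and $n_r$. Their explicit forms are not needed.

Now commute $b_1$ with (2.5). The term $\varepsilon^2V_2$ contributes $\mathcal O(\varepsilon^3)$. The second term of the commutator in (2.3) also contributes $\mathcal O(\varepsilon^3)$, because it produces $N^{-2}b_1^\dagger\sum_jb_j^\dagger b_j^3$ and this sum has zero mean. The $\ell$-dependence of $f$ and $g$ shifts the frequency by $\text{const}/N+\mathcal O(\varepsilon^3)$. With $n_1=b_1^\dagger b_1$, we find

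$$i\dot b_1=\hat\omega_1b_1+\mathcal O(\varepsilon^3),\qquad \hat\omega_1=E(n_r,L+1)-E(n_r,L)-\frac{2gn_1+\text{const}}N . \tag{2.6}$$

The time derivatives of $L$, $n_r$ and $n_1$ are $\mathcal O(\varepsilon^3)$, and each of these operators enters $\hat\omega_1$ with a slope $\mathcal O(\varepsilon^2)$. So $\hat\omega_1$ drifts by $\mathcal O(\varepsilon^5t)$, and

$$b_1(t)=e^{-i\hat\omega_1t}\,b_1+\mathcal O(\varepsilon^3t+\varepsilon^5t^2). \tag{2.7}$$

### 2.3. Absence of exponential growth

By Hölder's inequality, each term of (1.2) is bounded uniformly in time. The diagonal terms therefore contribute $\mathcal O(1/N)$, and it suffices to take $i=1$, $j=2$.

The operator $b_2$ lowers $L$ by one, which shifts $\hat\omega_1$ by $\chi/N+\mathcal O(\varepsilon^3)$. Within the error stated in (1.5), this gives

$$[b_1(t),b_2]=\big(1-e^{-i\chi t/N}\big)\,b_1(t)b_2,\qquad [b_1(t),b_2^\dagger]=\big(1-e^{i\chi t/N}\big)\,b_1(t)b_2^\dagger . \tag{2.8}$$

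The commutator $2\omega[x_1(t),x_2]$ consists of these two terms and two conjugate ones. They change $(n_1,n_2)$ in four different ways, so their cross terms in (1.2) vanish. The factor $e^{-i\hat\omega_1t}$ commutes with $\rho$ at this order and drops out. By (2.4), each of the four terms contributes $\sin^2(\chi t/2N)/\sinh^2(\beta\omega/2)$. Dividing their sum by $4\omega^2$ gives Eq. (1.5).

Thus the OTOC reaches a value of order one at $t=\pi N/\chi$ and returns to zero at $t=2\pi N/\chi$. The revivals persist for $t\ll N^{5/4}$, far beyond the scrambling time $\sim N\log N$ that an exponent of order $1/N$ would imply. The symmetry-breaking coefficient $g$ does not appear in the answer. As a check, at weak coupling $\chi=\lambda/2m^2$, and averaging the interaction $\frac\lambda{2N}x_1^2x_2^2$ directly gives the same coupling $\chi n_1n_2/N$.

The discrepancy with [1] can be located. Put $\mu=\Omega/\omega$ and $\alpha=\lambda/(2\omega^3\sinh\frac{\beta\omega}2)$. Near $\kappa=\pm i\omega$, the symmetric and nonsymmetric rungs computed in Secs. 2.2 and 2.3 of [1] add up to

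$$1\approx\left(\frac{64\alpha^2}{\mu^4N}-\frac{1536\alpha^2}{\mu^6N^2}\right)\frac1{(1+\kappa^2/\omega^2)^2}. \tag{2.9}$$

The positive exponent of [1] results from keeping only the second term in the bracket. The omitted term is larger by a factor of order $N$. When both are kept, the roots are purely imaginary at large $N$.

## 3. Classical chaos

### 3.1. General method

Let $\omega^4=m^2\omega^2+\lambda T$, which is the classical limit of (2.2). Measure $t$, $x_j$ and $p_j$ in the units $1/\omega$, $\sqrt T/\omega$ and $\sqrt T$. The model keeps its form, with

$$T=1,\qquad m^2+\lambda=1,\qquad \lambda_0\le\lambda\le1, \tag{3.1}$$

where $\lambda_0>0$ depends only on $u$. In the original units $\omega\le\lambda_0^{-1/4}\sqrt[4]{\lambda T}$, so it suffices to treat the case (3.1).

We write $\langle f\rangle=N^{-1}\sum_jf_j$ and $\Lambda=(\log N)^2$. Both $f\lesssim g$ and $f=\tilde{\mathcal O}(g)$ mean $|f|\le\Lambda^cg$. All constants depend only on $\lambda_0$, and $N$ is assumed large.

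**Proposition 2.** *There is a constant $c$ such that, outside an event of Gibbs probability $\mathcal O(N^{-3})$, we have $\|\Phi(t)\|\le N^{20}$ for all $0\le t\le t_*=N^{4/3}(\log N)^{-c}$.*

This implies Theorem 1. Indeed, the generator of the linearized flow has norm at most $1+6\langle x^2\rangle$, whose second moment is bounded (Appendix A). By the subadditive ergodic theorem [18], the limit (1.1) exists and $\bar\kappa_{cl}\le t_*^{-1}\mathbb E\log\|\Phi(t_*)\|$. On the exceptional event we use Gronwall's inequality, stationarity and the Cauchy–Schwarz inequality. The result is

$$\bar\kappa_{cl}\le\frac{20\log N}{t_*}+\mathcal O(N^{-3/2}).$$

To prove the proposition, we show that all *complex* trajectories starting near a typical real point stay bounded up to a time of order $t_*$. Cauchy's estimate then bounds $\Phi$.

### 3.2. Typical initial conditions

Define $R>0$, $\ell>0$, $v$ and the vectors $X,Y$ by

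$$x_j=RX_j,\qquad p_j=vX_j+\frac\ell RY_j,\qquad \langle X^2\rangle=\langle Y^2\rangle=1,\quad\langle XY\rangle=0. \tag{3.2}$$

Put $z_j=(X_j+iY_j)/\sqrt2$. Introduce a new time by $d\theta=\ell\,dt/R^2$, and denote $d/d\theta$ by a prime. Projecting Hamilton's equations on $X$, on $Y$ and on their orthogonal complement gives the exact system

$$z_j'=-iz_j+\frac{i\lambda R^6}{\sqrt2\,N\ell^2}\Big(X_j^3-\langle X^4\rangle X_j-\langle X^3Y\rangle Y_j\Big),\qquad R'=-\partial_v\ell,\qquad v'=\partial_R\ell . \tag{3.3}$$

Here $\ell$ is expressed through the conserved energy $\mathcal E=H/N$:

$$\ell=R\Big[2\mathcal E-v^2-m^2R^2-\frac\lambda2\Big(1-\frac{\langle X^4\rangle}N\Big)R^4\Big]^{1/2}. \tag{3.4}$$

Fix a number $\tau_*\in[N^{1/4},N^{1/3}]$, to be chosen in Sec. 3.6. Let $I_j^0=z_j\bar z_j$ and $e^{i\varphi_j^0}=z_j/\bar z_j$ at the initial moment. Let $df_0=e^{-I}d\varphi\,dI/2\pi$. We call the initial point *typical* if:

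- (a) $|R-1|$, $|v|$ and $|\ell-1|$ are at most $\Lambda\varepsilon$;
- (b) $N^{-11}\le I_j^0\le\Lambda$ for all $j$;
- (c) for every rectangle $B$ of height at most $1/\tau_*$ in the $I$ direction, the fraction of the points $(\varphi_j^0,I_j^0)$ in $B$ differs from $f_0(B)$ by at most $\Lambda(N\tau_*)^{-1/2}$.

**Lemma 3.** *The initial point is typical with probability $1-\mathcal O(N^{-3})$.*

The proof is in Appendix A. The rest of the argument is deterministic.

Fix a typical point and displace each $x_j$ and $p_j$ by an arbitrary complex number of modulus at most $N^{-10}$. We continue all formulas analytically and keep $\theta$ real. Barred quantities become independent variables, and their equations follow by formal conjugation. The symbols $\varphi_j^0,I_j^0$ always refer to the undisplaced point.

### 3.3. Averaging over the fast motions

**Lemma 4.** *There is an analytic change of variables that replaces $(R,v)$ by $(W,\bar W)$ and moves each $z_j$ and $\bar z_j$ by $\tilde{\mathcal O}\big((|z_j|+|\bar z_j|)/N\big)$, with the following properties. In the polydisc where all new variables have modulus at most $\Lambda^2$, we have $R-1,\,v,\,\ell-1=\tilde{\mathcal O}(\varepsilon)$ and*

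$$z_j'=-iz_j+\frac{3ih}{4N}\Big(z_j^2\bar z_j-Mz_j-\langle z^3\bar z\rangle\bar z_j\Big)+\tilde{\mathcal O}\Big(\frac{|z_j|+|\bar z_j|}{N^2}\Big), \tag{3.5}$$

$$W'=-i\Big(\mu+\frac{c_1W\bar W+c_2M}N\Big)W+\tilde{\mathcal O}(N^{-2}), \tag{3.6}$$

*where $M=\langle z^2\bar z^2\rangle$. The coefficients $h=\lambda+o(1)$, $\mu$, $c_1$, $c_2$ are real, bounded and independent of the displacement. Initially, $W,\bar W=\mathcal O(\Lambda)$ and $\operatorname{Im}(W\bar W)\lesssim\varepsilon$.*

The proof is in Appendix B. We now pass to the slow time $\tau$, with derivatives denoted by a dot, and remove the common rotation:

$$\tau=\frac{3h\theta}{2N},\qquad \vartheta=\int_0^\theta\Big(1+\frac{3hM}{4N}\Big)d\theta,\qquad I_j=z_j\bar z_j,\qquad e^{i\varphi_j}=e^{2i\vartheta}\frac{z_j}{\bar z_j}.$$

As long as the solution stays in the polydisc and $|\operatorname{Im}\varphi_j|,|\operatorname{Im}\vartheta|\le1$, Eq. (3.5) becomes

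$$\dot\varphi_j=I_j-\tfrac12\big(\nu e^{-i\varphi_j}+\bar\nu e^{i\varphi_j}\big)+r_j,\qquad \dot I_j=\tfrac i2I_j\big(\bar\nu e^{i\varphi_j}-\nu e^{-i\varphi_j}\big)+\tilde r_j, \tag{3.7}$$

with $r_j\lesssim1/N$ and $\tilde r_j\lesssim|I_j|/N$. In particular, $I_j$ never vanishes. The collective fields and the constraint are

$$\nu=\langle I^2e^{i\varphi}\rangle,\qquad\bar\nu=\langle I^2e^{-i\varphi}\rangle,\qquad \langle Ie^{\pm i\varphi}\rangle\lesssim1/N . \tag{3.8}$$

The last relation holds because (3.2) gives $\langle z^2\rangle=\langle\bar z^2\rangle=0$ in the old variables. The initial values of $\varphi_j,I_j$ differ from $\varphi_j^0,I_j^0$ by $\tilde{\mathcal O}(1/N)$.

Equations (3.7) describe independent anharmonic oscillators coupled only through $\nu$ and $\bar\nu$. It remains to show that these fields stay weak.

### 3.4. One oscillator in a weak field

For functions on an interval $[0,\tau_1]$ with $\tau_1\le\tau_*$, define

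$$\|f\|=\sup_{\tau\le\tau_1,\ \xi\in\mathbb R}\Big|\int_0^\tau f(s)e^{i\xi s}ds\Big|+N^{-2}\sup|f|,\qquad [a]=|a(0)|+\|\dot a\| . \tag{3.9}$$

Clearly $\sup|a|\le[a]$ and $\|f\|\le2\tau_*\sup|f|$. The norm $\|\cdot\|$ is invariant under multiplication by $e^{i\xi\tau}$ with real $\xi$. It also obeys $\|k*f\|\le\|k\|_{L^1}\|f\|$ for convolutions on the half-line. Appendix C proves the product inequalities

$$\|af\|\le C\log N\,[a]\,\|f\|,\qquad [a_1a_2]\le C\log N\,[a_1][a_2]. \tag{3.10}$$

Finally, integration by parts gives

$$\Big|\int_0^\tau a(s)e^{i\xi s}ds\Big|\le2[a]\,d(\xi),\qquad d(\xi)=\min\big(\tau_*,|\xi|^{-1}\big). \tag{3.11}$$

**Lemma 5.** *There is a constant $c_0$ with the following property. Consider Eq. (3.7) for one oscillator with arbitrary continuous complex functions $\nu,\bar\nu,r,\tilde r$. Take the initial data $(\varphi^0+a_0,\ I^0+b_0/\tau_*)$, where $\varphi^0$ is real and $0\le I^0\le\Lambda$. Suppose that*

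$$\eta=|a_0|+|b_0|+\tau_*\big(\|\nu\|+\|\bar\nu\|\big)+\tau_*^2\big(\sup|r|+\sup|\tilde r|\big)<\Lambda^{-c_0}.$$

*Then the solution exists on $[0,\tau_1]$ and has the form*

$$\varphi=\varphi^0+I^0\tau+a(\tau),\qquad I=I^0+b(\tau)/\tau_*,$$

*where $[a]+[b]\le1/\Lambda$ and $[a]+[b]\lesssim\eta$. The pair $(a,b)$ depends holomorphically on $(a_0,b_0,\nu,\bar\nu,r,\tilde r)$.*

*Proof.* The equations are equivalent to the fixed-point problem

$$a=a_0+\int_0^\tau\Big(\frac b{\tau_*}-\frac{\nu e^{-i\varphi}+\bar\nu e^{i\varphi}}2+r\Big)ds,\qquad b=b_0+\tau_*\int_0^\tau\Big(\frac{iI}2\big(\bar\nu e^{i\varphi}-\nu e^{-i\varphi}\big)+\tilde r\Big)ds. \tag{3.12}$$

Use the norm $[a]+4[b]$ on the ball of radius $1/\Lambda$. Since $\|b/\tau_*\|\le2[b]$, the term $b/\tau_*$ has Lipschitz constant at most $1/2$.

On this ball, (3.10) shows that $a\mapsto e^{\pm ia}$ is bounded and Lipschitz in the norm $[\cdot]$. The factors $e^{\pm i(\varphi^0+I^0\tau)}$ do not change $\|\cdot\|$. Hence all other terms have size and Lipschitz constant $\tilde{\mathcal O}(\eta)$.

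For large $c_0$ the map is a contraction of the ball. Its iterates are holomorphic in the data and converge uniformly. ∎

By Cauchy's estimate, derivatives of $(a,b)$ of fixed order with respect to the data are $\tilde{\mathcal O}(1)$ when $\eta\le\Lambda^{-c_0}/2$. Here the data are measured in the norm $\eta$.

### 3.5. Screening of the collective field

Put $\sigma=\|\nu\|+\|\bar\nu\|$ and let $K\ge c_0+1$. Assume that on $[0,\tau_1]$

$$|z_j|,|\bar z_j|,|W|,|\bar W|\le\Lambda^2,\qquad|\operatorname{Im}\varphi_j|,|\operatorname{Im}\vartheta|\le1,\qquad\tau_*\sigma\le\Lambda^{-K}. \tag{3.13}$$

**Lemma 6.** *There is a constant $c_3$, independent of $K$ and $\tau_*$, such that (3.13) implies*

$$\sigma\le\Lambda^{c_3}\Big(\sqrt{\tau_*/N}+\tau_*\sigma^2\Big). \tag{3.14}$$

*Proof.* Consider the observable $G=(I^2-iI)e^{i\varphi}$. By (3.8), $\langle G\rangle=\nu+\tilde{\mathcal O}(1/N)$. Along any solution described by Lemma 5,

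$$G(\tau)=e^{i(\varphi^0+I^0\tau)}A(\tau),\qquad A=(I^2-iI)e^{ia},\qquad [A]\lesssim1,$$

and $A$ is holomorphic in the data.

Define the *reference* solution to have the actual fields $\nu,\bar\nu$ but $a_0=b_0=r=\tilde r=0$. For fixed $\tau\le\tau_1$ and real $\xi$, set

$$F(\varphi^0,I^0)=\int_0^\tau G^{\rm ref}(s)e^{i\xi s}ds .$$

Derivatives in $\varphi^0$ and $I^0$ can be computed as $\partial/\partial a_0$ and $\tau_*\partial/\partial b_0$. Therefore (3.11) gives

$$|F|+|\partial_\varphi F|+\tau_*^{-1}|\partial_IF|+\tau_*^{-1}|\partial_\varphi\partial_IF|\lesssim d(I^0+\xi). \tag{3.15}$$

Divide $0\le I\le\Lambda$ into equal strips of height between $1/2\tau_*$ and $1/\tau_*$. Uniformly in $\xi$,

$$\sum_{\rm strips}\max d(I+\xi)\le C\tau_*\log N . \tag{3.16}$$

By (c), each strip contains a fraction at most $2/\tau_*$ of the oscillators. We now evaluate $\int_0^\tau\langle G\rangle e^{i\xi s}ds$ in three steps.

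*Step 1: passing to the reference solutions.* The data of the $j$-th oscillator differ from the reference data by $\tilde{\mathcal O}(\tau_*^2/N)$ in the norm $\eta$. So $[A_j-A_j^{\rm ref}]\lesssim\tau_*^2/N$. By (3.11) and (3.16),

$$\int_0^\tau\langle G\rangle e^{i\xi s}ds-\frac1N\sum_jF(\varphi_j^0,I_j^0)\lesssim\frac{\tau_*^2}N\cdot\frac1N\sum_jd(I_j^0+\xi)\lesssim\frac{\tau_*^2}N\le\sqrt{\frac{\tau_*}N}.$$

*Step 2: replacing the sum by an integral.* On each strip, integrate by parts in both variables, as in the Koksma–Hlawka inequality. By (c) and (3.15), the error on one strip is $\tilde{\mathcal O}\big((N\tau_*)^{-1/2}\max d\big)$. Summing with (3.16), we get

$$\frac1N\sum_jF(\varphi_j^0,I_j^0)-\int_{I^0\le\Lambda}F\,df_0\lesssim\sqrt{\frac{\tau_*}N}.$$

*Step 3: computing the integral.* The reference flow is holomorphic and divergence-free, so it preserves $d\varphi\wedge dI$. Moreover,

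$$Ge^{-I}d\varphi\wedge dI=d\big(-iGe^{-I}dI\big).$$

Pull this form back to the cylinder $0\le I^0\le\Lambda$ and apply Stokes' theorem. The boundary $I^0=0$ contributes nothing, because $I=0$ is invariant. The boundary $I^0=\Lambda$ contributes $\tilde{\mathcal O}(e^{-\Lambda})$. Since $e^{-I}=e^{-I^0}e^{-b/\tau_*}$, we obtain

$$\int_{I^0\le\Lambda}G^{\rm ref}df_0=\int_{I^0\le\Lambda}G^{\rm ref}\big(1-e^{-b/\tau_*}\big)df_0+\tilde{\mathcal O}(e^{-\Lambda}). \tag{3.17}$$

This identity gains a factor $1/\tau_*$, which is what allows us to reach $\tau_*\sim N^{1/3}$ up to logarithms.

For the reference solution, $[a]+[b]\lesssim\tau_*\sigma$. Equations (3.10) and (3.12) then give

$$A\big(1-e^{-b/\tau_*}\big)=\big((I^0)^2-iI^0\big)\frac{iI^0}2\int_0^\tau\Big(\bar\nu e^{i(\varphi^0+I^0s)}-\nu e^{-i(\varphi^0+I^0s)}\Big)ds+\tilde A,\qquad[\tilde A]\lesssim\tau_*\sigma^2 .$$

By (3.11), the term $\tilde A$ contributes $\tilde{\mathcal O}(\tau_*\sigma^2)$ to $\int F\,df_0$. The term with $\bar\nu$ vanishes upon integration over $\varphi^0$. In the remaining term we extend the $I^0$ integral to infinity, at a cost smaller than any power of $N$. Its contribution to (3.17) is $-(k+\dot k)*\nu$, where

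$$k(\tau)=\frac12\int_0^\infty I^2e^{-I+iI\tau}dI=\frac1{(1-i\tau)^3}.$$

The three steps are uniform in $\tau$ and $\xi$. The second part of the norm (3.9) is $\tilde{\mathcal O}(N^{-2})$ by (3.13). Together, they yield the Volterra inequality

$$\big\|\nu+(k+\dot k)*\nu\big\|\lesssim\sqrt{\tau_*/N}+\tau_*\sigma^2 . \tag{3.18}$$

We invert it with the half-line Paley–Wiener theorem [19]. This theorem states that if a kernel $\mathcal K\in L^1(0,\infty)$ has a Laplace transform with $1+\hat{\mathcal K}(\zeta)\neq0$ for $\operatorname{Re}\zeta\ge0$, then the inverse of $1+\mathcal K*$ is the identity plus convolution with an $L^1$ function.

For $\mathcal K=k+\dot k$, using $k(0)=1$, we have

$$1+\hat{\mathcal K}(\zeta)=(1+\zeta)\hat k(\zeta),\qquad\hat k(\zeta)=\frac12\int_0^\infty\frac{I^2e^{-I}}{\zeta-iI}\,dI .$$

There are three cases to check:

- For $\operatorname{Re}\zeta>0$, the real part of $\hat k$ is positive.
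- For $\zeta=iy$ with $y>0$, the real part equals $\frac\pi2y^2e^{-y}>0$.
- For $\zeta=iy$ with $y\le0$, the imaginary part equals $\frac12\int_0^\infty I^2e^{-I}(I-y)^{-1}dI>0$.

So the theorem applies, and $\|\nu\|$ is bounded by the right-hand side of (3.18). The argument for $\bar\nu$ is the same with $i\to-i$. ∎

### 3.6. Classical Lyapunov exponent

Choose

$$K=\max(c_0,c_3)+1,\qquad \tau_*=N^{1/3}\Lambda^{-K-c_3}.$$

Conditions (3.13) hold with a margin at $\tau_1=0$. We show that they keep a margin as long as they hold and $\tau_1\le\tau_*$.

First, the quadratic term in (3.14) is at most $\sigma/\Lambda$. Hence

$$\tau_*\sigma\le2\Lambda^{c_3}\sqrt{\tau_*^3/N}\le\tfrac12\Lambda^{-K}.$$

Second, Lemma 5 gives $|\operatorname{Im}\varphi_j|\le1/\Lambda$ and $|I_j|\le\Lambda+1$.

Third, (3.7) gives $\dot M=i(\bar\nu\nu-\nu\bar\nu)+\tilde{\mathcal O}(1/N)=\tilde{\mathcal O}(1/N)$. Thus $\operatorname{Im}M\lesssim\tau_*/N$ and $\operatorname{Im}\vartheta\lesssim\tau_*^2/N$. It follows that $|z_j|^2,|\bar z_j|^2\le2\Lambda$.

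Finally, (3.6) gives $d(W\bar W)/d\tau\lesssim1/N$, so $\operatorname{Im}(W\bar W)\lesssim\varepsilon$ throughout. In the slow time, the frequency in (3.6) therefore has an imaginary part $\tilde{\mathcal O}(\varepsilon)$. Since $\varepsilon\tau_*\le N^{-1/6}$, both $W$ and $\bar W$ remain $\mathcal O(\Lambda)$.

By continuity, every displaced solution exists and obeys (3.13) up to $\tau=\tau_*$.

For each fixed $\theta\le2N\tau_*/3h$, the coordinates $x_j,p_j$ and the physical time $t=\int R^2d\theta/\ell$ are thus holomorphic functions of the displacement, bounded by $N^2$. By Cauchy's estimate, their first derivatives at the typical point are at most $N^{12}$.

On the real trajectory $dt/d\theta=1+o(1)$, so this range of $\theta$ covers $t\le N\tau_*/2$. Derivatives at fixed $t$ differ from those at fixed $\theta$ by the velocity, which is $\tilde{\mathcal O}(1)$ in each component, times the derivative of $t$. Hence $\|\Phi(t)\|\le N^{20}$. With Lemma 3, this proves Proposition 2 and Theorem 1. ∎

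## 4. Discussion and Conclusion

We have proved that the thermal classical Lyapunov exponent of the model (1.3) is at most $\sqrt[4]{\lambda T}N^{-4/3}$ up to logarithms. We have also derived the quantum OTOC for $t\ll N^{5/4}$ and found periodic revivals.

Both results have the same origin. On the time scale $t\sim N$, breaking the $O(N)$ symmetry only gives each oscillator a frequency that depends on its own action. The resulting motion is integrable. Chaos must come from the residual field $\nu$, which vanishes as $N\to\infty$.

We expect the power $4/3$ to be exact, but our argument for this is heuristic. Linearizing (3.7) at fixed $\nu$ gives $\delta\ddot\varphi\approx-I\operatorname{Re}(\nu e^{-i\varphi})\,\delta\varphi$. If $\nu$ acts as a noise of intensity $1/N$, the usual cube-root law [7, 8] gives a rate $N^{-1/3}$ in the slow time. We have no rigorous lower bound, and we do not prove that $\bar\kappa_{cl}$ is positive.

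Theorem 1 is asymptotic and does not contradict the simulations of [1] at $N\sim10$–$30$. Their fitted power $1.18\pm0.05$ already lies between $1$ and $4/3$.

Equation (1.5) is obtained by taking $N\to\infty$ at fixed $\hbar$, and it leaves later times open. Any quantum counterpart of the classical instability should be sought at $t\gtrsim N^{4/3}$, up to logarithms.

## Appendix A. Thermal estimates

Let $\mathbb P_0$ be the standard Gaussian measure on $(x,p)$, and put $q=\langle x^2\rangle$. By (3.1), the Gibbs measure is $\mathbb P=Z^{-1}D\,\mathbb P_0$ with

$$D=\exp\Big[-\frac{\lambda N}4(q-1)^2+\frac\lambda4\langle x^4\rangle\Big].$$

It is normalizable for $N\ge3$, even at $m=0$. Jensen's inequality gives $Z\ge1$.

Let $q_1=N^{-1}\sum_{j\ge2}x_j^2$. Given the other coordinates, $x_1$ is Gaussian with variance $(m^2+\lambda q_1)^{-1}$. The other coordinates have the following density with respect to $\mathbb P_0$:

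$$Z^{-1}(m^2+\lambda q_1)^{-1/2}D|_{x_1=0}\le(\lambda q_1)^{-1/2}e^{-\lambda N(1-2q_1)/4}.$$

Fixed negative moments of $q_1$ under $\mathbb P_0$ are bounded at large $N$. Hence

$$\mathbb E\big[(1+q_1^{-2})\,1_{q_1\le1/4}\big]\le Ce^{-\lambda N/8}.$$

This has two consequences. First, $\mathbb Eq^2\le\mathbb Ex_1^4\le C$, as used in Sec. 3.1. Second, for a suitable $C_1$ we have $\max_jx_j^2\le C_1\log N$ with probability at least $1-N^{-3}$.

On the latter event $\langle x^4\rangle\le qC_1\log N$, so $D\le N^{C_1}$. Therefore, for any event $\mathcal A$,

$$\mathbb P(\mathcal A)\le N^{C_1}\mathbb P_0(\mathcal A)+N^{-3}.$$

It thus suffices to show that a condition fails with a $\mathbb P_0$-probability smaller than any power of $N$. For (a), this follows from Bernstein's inequality.

Condition (c) and the upper bound in (b) involve only $(X,Y)$. Under $\mathbb P_0$, this pair is independent of the Gram matrix $\big(\langle x^2\rangle,\langle xp\rangle,\langle p^2\rangle\big)$. We may therefore condition on that matrix being within $N^{-4}$ of the identity. This event has probability at least of order $N^{-12}$, and on it $z_j=g_j\big(1+\mathcal O(N^{-4})\big)$ with $g_j=(x_j+ip_j)/\sqrt2$.

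Before conditioning, the $g_j$ are independent, and their angles and actions have the law $f_0$. So $\max_j|g_j|^2\le\Lambda/2$ except with probability $Ne^{-\Lambda/2}$.

For a fixed rectangle of height at most $2/\tau_*$, Bernstein's inequality bounds the probability of a deviation $\frac12\Lambda(N\tau_*)^{-1/2}$ by $2e^{-c\Lambda^2}$. Take a union bound over the rectangles with vertices on a grid of mesh about $1/N$ in the region $I\le2\Lambda$. Rounding to this grid, and passing from $g_j$ to $z_j$, changes the relevant $f_0$-measures by $\mathcal O(1/N)$. This proves (c) and the upper bound in (b).

Finally, the $p_j$ are standard Gaussians under $\mathbb P$ itself. Hence $\min_j|p_j|\ge N^{-5}$ with probability at least $1-N^{-4}$. Under (a) we have $|p_j|\le C|z_j|$, which gives the lower bound in (b). Lemma 3 is proved.

## Appendix B. The normal form

At a typical point, $\mathcal E=\frac12+\frac{m^2}2+\frac\lambda4+\mathcal O(\Lambda\varepsilon)$. We use this real value in (3.4) for all displaced points. The error is $\tilde{\mathcal O}(N^{-10})$ and is absorbed in the remainders.

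Without the term $\langle X^4\rangle/N$, the radial Hamiltonian $-\ell$ has an elliptic point at $R=1+\mathcal O(\Lambda\varepsilon)$, $v=0$. Its frequency satisfies $\mu^2=4+2\lambda+o(1)$. Birkhoff normalization through degree five [20] gives analytic canonical coordinates $w,\bar w$ in which $w'=i\partial_{\bar w}\ell$ and

$$-\ell=\text{const}+\mu w\bar w+\frac{c_1}2(w\bar w)^2+\varepsilon^2\langle X^4\rangle f(w,\bar w)+\mathcal O(|w|^6)+\mathcal O\big(\varepsilon^4\langle X^4\rangle^2\big).$$

Here $f$ is analytic and real on real points.

Set $w=\varepsilon W$ and expand (3.3) in $\varepsilon$. The zeroth order is the rotation $z_j'=-iz_j$, $W'=-i\mu W$. Up to $\tilde{\mathcal O}(\varepsilon^4)$, the remaining terms are as follows.

- **Order $\varepsilon$.** The equation for $W$ contains a multiple of $\langle X^4\rangle$.
- **Order $\varepsilon^2$.** The equation for $z_j$ contains the nonlinear term of (3.3), with $\lambda R^6/\ell^2$ replaced by its value $h$ at the elliptic point. The equation for $W$ contains $-ic_1W^2\bar W-i\langle X^4\rangle(f_{w\bar w}W+f_{\bar w\bar w}\bar W)$.
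- **Order $\varepsilon^3$.** The terms have degree one in $(W,\bar W)$ in the equation for $z_j$, and degree zero or two in the equation for $W$.

Under the zeroth-order rotation, each monomial oscillates relative to its own variable with a frequency $k+n\mu$. Here $k$ is even and $|n|\le3$. The numbers $\mu$, $2\mu$ and $3\mu$ lie strictly inside $(2,4)$, $(4,6)$ and $(6,8)$, uniformly for $\lambda_0\le\lambda\le1$. So the frequency is bounded away from zero unless $k=n=0$. A nonresonant monomial is removed by shifting the variable by that monomial divided by $\pm i(k+n\mu)$.

We do this order by order. The term of order $\varepsilon$ has $n=-1$. Removing it shifts $W$ by a function of the $z_j$ alone. This leaves the order $\varepsilon^2$ unchanged and preserves the stated structure of the order $\varepsilon^3$.

Removing the nonresonant terms of order $\varepsilon^2$ then affects only the order $\varepsilon^4$. All terms of order $\varepsilon^3$ have odd $n$ and can be removed.

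The resonant parts of $X_j^3/\sqrt2$, $\langle X^4\rangle X_j/\sqrt2$ and $\langle X^3Y\rangle Y_j/\sqrt2$ are, respectively,

$$\tfrac34z_j^2\bar z_j,\qquad\tfrac34Mz_j+\tfrac12\langle z^3\bar z\rangle\bar z_j,\qquad\tfrac14\langle z^3\bar z\rangle\bar z_j .$$

This gives (3.5). The resonant part of $\langle X^4\rangle$ is $\frac32M$, which gives (3.6) with the real coefficient $c_2=\frac32f_{w\bar w}$.

All shifts are polynomials in $z_j,\bar z_j,W,\bar W$ and the averages $\langle z^a\bar z^b\rangle$, with degrees and coefficients bounded independently of $N$. In the maximum norm, these polynomials and their derivatives are $\tilde{\mathcal O}(1)$ on the polydisc of radius $2\Lambda^2$. So the substitutions are invertible there, and the remainders are $\tilde{\mathcal O}(\varepsilon^4)$.

The whole construction commutes with the sign change $(z_j,\bar z_j)\to-(z_j,\bar z_j)$ for each single $j$. The $j$-th components of the shifts and remainders therefore vanish at $z_j=\bar z_j=0$. By the Schwarz lemma, they carry the factor $|z_j|+|\bar z_j|$.

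The initial bounds on $W$ follow from (a), since the substitutions move $W$ by $\tilde{\mathcal O}(\varepsilon)$. Lemma 4 is proved.

## Appendix C. The product inequality

Fix $\tau\le\tau_1$. Write $\hat f(\xi)=\int_0^\tau fe^{i\xi s}ds$, and define $\hat{\dot a}$ in the same way. For $s,s'\in[0,\tau]$, the condition $s'<s$ is imposed by the indicator of $s-s'\in[0,\tau_*]$. The Fourier transform of this indicator is bounded by $2d$. Parseval's identity then gives

$$\Big|\int_0^\tau\big(a(s)-a(0)\big)f(s)e^{i\xi s}ds\Big|\le\frac1\pi\int d(\xi')\,\big|\hat f(\xi+\xi')\big|\,\big|\hat{\dot a}(-\xi')\big|\,d\xi' .$$

The region $|\xi'|\le N^5$ contributes at most $C\log N\,\|f\|\,\|\dot a\|$. By the Cauchy–Schwarz inequality and Plancherel's theorem, the rest contributes at most

$$2N^{-5}\tau_*\sup|f|\,\sup|\dot a|\le\|f\|\,\|\dot a\|.$$

Adding the term with $a(0)$ and using $\sup|af|\le[a]\sup|f|$ proves the first inequality in (3.10). The second follows from the Leibniz rule.
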